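\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adet}{\operatorname{det}_\alpha}

\begin{document}

\begin{center}{\Large\bf On inverse powers of Hankel determinants with applications to boson-like point processes of non-integer order}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $K$ be a real, continuous, positive semidefinite kernel. We study the problem of Shirai and Takahashi of deciding for which $\alpha>0$ the $\alpha$-determinants of $K$ are the correlation functions of a point process. Gaussian fields provide the values $\alpha=2/m$, $m\in\N$, and no other value works for all kernels. We prove that every $\alpha\in(0,1]$ works for every integrable kernel on the line, in particular for the sine, Airy, Bessel and Christoffel--Darboux kernels. Thus these kernels admit para-boson point processes of any real order $1/\alpha\ge1$. The proof rests on the fact that the $(-\beta)$-th power of the Hankel determinant is completely monotone for all $\beta\ge1$, whatever the size of the matrix. For $1<\beta<3/2$, we write its inverse Laplace transform as a positive Coulomb gas integral. We also show that the sine kernel admits no process for $3/2<\alpha<2$ or $\alpha>2$, and that its analogs in dimension $d\ge2$ admit a process only for $\alpha=2/m$.
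}

\section{Introduction}

Let $X$ be a locally compact, second countable Hausdorff space with a non-atomic Radon measure $\sigma$, and let $K$ be a continuous, positive semidefinite kernel on $X$. For $\alpha\in\R$, the $\alpha$-determinant of Vere-Jones \cite{VJ} is
$$\adet[a_{ij}]_{i,j=1}^n:=\sum_{\xi\in S_n}\alpha^{n-\nu(\xi)}\prod_{i=1}^na_{i,\xi(i)},$$
$\nu(\xi)$ being the number of cycles of $\xi$. A point process in $X$ is called $\alpha$-determinantal with kernel $K$ if its correlation measure is given by
\begin{equation}\label{corr}
\rho^{(n)}(dx_1,\dots,dx_n)=\frac1{n!}\,\adet[K(x_i,x_j)]_{i,j=1}^n\,\sigma(dx_1)\dotsm\sigma(dx_n),\quad n\in\N.
\end{equation}
The values $\alpha=-1$ and $\alpha=1$ give the fermion and boson processes of Macchi \cite{Macchi}, and $\alpha=0$ gives a Poisson process. The general case is due to Shirai and Takahashi \cite{ST}. Lytvynov and Mei \cite{LM} obtained the processes with $\alpha=\mp1/l$, $l\in\N$, as spectral measures of reduced particle densities in quasi-free representations of the CAR and CCR. In that construction the order $l$ counts the components of a field, so it has to be an integer. If $K$ is real, sums of squares of real Gaussian fields give all the values $\alpha=2/m$, $m\in\N$.

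The question is whether the boson-like processes, those with $\alpha>0$, also exist between these values. They do if the operators $K(1+\alpha K)^{-1}$ have non-negative kernels, as happens for Green functions of Markov processes \cite{ST,EK}. Shirai and Takahashi conjectured that they always do: for $0\le\alpha\le2$ if $K$ is real, and for $0\le\alpha\le1$ if $K$ is complex; see \cite{ST,Shirai} and the discussions in \cite{HKPV,EK}. Br\"and\'en \cite{Branden}, using work of Scott and Sokal \cite{SS}, disproved this. He showed that $\alpha=2/m$ are the only positive values for which $\adet$ is non-negative on all real positive semidefinite matrices. So the problem has to be decided kernel by kernel. Necessary and sufficient conditions are given in \cite{Maunoury}, but they are themselves infinite families of inequalities. As far as we know, even for the sine kernel no positive value other than $2/m$ was known to be admissible, and no value in $(0,2)$ was known to be forbidden.

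In this paper we prove that the whole interval $0<\alpha\le1$ is admissible for the sine kernel, and more generally for every real, continuous, positive semidefinite kernel on an interval which is integrable, that is, which satisfies
\begin{equation}\label{integrable}
(x-y)K(x,y)=A(x)B(y)-B(x)A(y)
\end{equation}
with real functions $A$ and $B$.

In the first part of the paper (Section \ref{hankel}), we study the determinant $D$ on the cone of positive definite Hankel matrices of order $n+1$. On the cone of all positive definite matrices of this order, a theorem of Gindikin \cite{Gindikin} says that $\det^{-\beta}$, $\beta>0$, is completely monotone only when $2\beta\in\N$ or $\beta\ge n/2$. The growth of this threshold with $n$ is the source of Br\"and\'en's counterexamples. For other hyperbolic polynomials, complete monotonicity of inverse powers has been studied in \cite{SS,MSUZ,KMS}, and Wei \cite{Wei} has recently shown that some inverse power always has this property. For point processes, however, one needs a range of $\beta$ which does not depend on $n$. We prove that $D^{-\beta}$ is completely monotone for all $\beta\ge1$ and all $n$ (Theorem \ref{thm1}). To this end, we invert the Laplace transform in the coordinates given by the nodes and weights of the Gauss quadrature. The weights can be integrated out. Each real node leaves a factor with the sign of $-\cos\pi\beta$, and each pair of conjugate nodes leaves a factor with the sign of $1/\Gamma(\beta-1)$. Both are positive for $1<\beta<3/2$, and this interval is just long enough to generate all $\beta\ge1$.

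In Section \ref{exist}, we express the determinants $\det[\delta_{ij}+z_iK(x_i,x_j)]$ of an integrable kernel as ratios of Hankel determinants. This gives the $\alpha$-determinantal process for $0<\alpha\le1$ as a Cox process (Theorem \ref{thm2}).

Finally, in Section \ref{forbid}, we find restrictions on $\alpha$ for translation invariant projection kernels on $\R^d$ (Theorem \ref{thm3}). For $d\ge2$ we solve the problem completely: only the values $\alpha=2/m$ occur. For $d=1$, the values $3/2<\alpha<2$ and $\alpha>2$ are forbidden, so the conjectured range $[0,2]$ is too large already for the sine kernel. We do not decide the case $1<\alpha\le3/2$ for this kernel.

\section{Inverse powers of Hankel determinants}\label{hankel}

A smooth function $F$ on $(0,\infty)^N$, or on a cube $(0,c)^N$, is called completely monotone if $(-1)^{|a|}\partial^aF\ge0$ for all multi-indices $a$. This property can be expressed through finite differences, so it passes to pointwise limits which are smooth. By the Bernstein--Hausdorff--Widder--Choquet theorem (see \cite[Theorem~2.2]{SS}), the completely monotone functions on $(0,\infty)^N$ are exactly the finite Laplace transforms of positive measures on $[0,\infty)^N$.

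Fix $n\in\N$. Let $\mathcal P$ be the space of real polynomials $q(x)=\sum_{j=0}^{2n}q_jx^j$, with Lebesgue measure $dq=dq_0\dotsm dq_{2n}$, and let $\mathcal P^+$ be the closed cone of those $q$ which are non-negative on $\R$. For $s=(s_0,\dots,s_{2n})$ we write
$$\langle s,q\rangle:=\sum_{j=0}^{2n}s_jq_j,\qquad H(s):=[s_{i+j}]_{i,j=0}^n,\qquad D(s)=D_n(s):=\det H(s).$$
Thus $H(s)$ is the matrix of the quadratic form $f\mapsto\langle s,f^2\rangle$ on polynomials of degree at most $n$. We denote by $\delta_x$ the functional $q\mapsto q(x)$, and by $\mathcal C$ the open cone of all $s\in\R^{2n+1}$ for which $H(s)$ is positive definite.

Let $s\in\mathcal C$ and $t\in\R^{2n+1}$, and let $\lambda_j$ be the eigenvalues of $H(s)^{-1/2}H(t)H(s)^{-1/2}$. For $\re\beta>0$, the formula
\begin{equation}\label{branch}
D(s+it)^{-\beta}:=D(s)^{-\beta}\prod_{j=0}^n(1+i\lambda_j)^{-\beta}
\end{equation}
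defines a holomorphic function on $\mathcal C+i\R^{2n+1}$, of modulus at most $C_\beta D(s)^{-\re\beta}$. We define the Riesz distribution $R_\beta$ on $\mathcal P$ by
\begin{equation}\label{riesz}
R_\beta(\psi):=\frac1{(2\pi)^{2n+1}}\int_{\R^{2n+1}}D(s+it)^{-\beta}\,\widetilde\psi(s+it)\,dt,\qquad\psi\in C_0^\infty(\mathcal P),
\end{equation}
where $\widetilde\psi(s):=\int e^{\langle s,q\rangle}\psi(q)\,dq$. By Cauchy's theorem, $R_\beta(\psi)$ does not depend on $s\in\mathcal C$. It is holomorphic in $\beta$. If $q(a)<0$ on the support of $\psi$ for some $a\in\R$, then replacing $s$ with $s+\lambda\delta_a$ and letting $\lambda\to\infty$ gives $R_\beta(\psi)=0$. Hence $R_\beta$ is supported in $\mathcal P^+$.

Formula \eqref{riesz} says that $e^{-\langle s,\cdot\rangle}R_\beta$ is the tempered distribution with the bounded continuous Fourier transform $t\mapsto D(s+it)^{-\beta}$. So, if $R_\beta$ is a positive measure, then
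\begin{equation}\label{laplace}
D(s)^{-\beta}=\int_{\mathcal P^+}e^{-\langle s,q\rangle}\,R_\beta(dq),\qquad s\in\mathcal C.
\end{equation}

\begin{lemma}\label{equiv}
Let $\beta>0$ and let $y_0,\dots,y_{2n}\in\R$ be distinct. Then $R_\beta$ is a positive measure if and only if $z\mapsto D\big(\sum_iz_i\delta_{y_i}\big)^{-\beta}$ is completely monotone on $(0,\infty)^{2n+1}$.
\end{lemma}

\noindent{\it Proof.} Necessity follows from \eqref{laplace}. Conversely, the values $q(y_i)$ are linear coordinates on $\mathcal P$. So complete monotonicity gives a positive measure $M$ on $\mathcal P$ whose Laplace transform is $D^{-\beta}$ on the open cone generated by the $\delta_{y_i}$. By analytic continuation, for $s$ in this cone, $e^{-\langle s,\cdot\rangle}M$ and $e^{-\langle s,\cdot\rangle}R_\beta$ have the same Fourier transform. Hence $R_\beta=M$.\quad$\square$\vspace{2mm}

For $0\le r\le n/2$, let $\mathcal X_r$ be the collection of all $n$-point sets $x=\{x_1,\dots,x_n\}\subset\C$ which consist of $n-2r$ real points and $r$ conjugate pairs. We call the $x_i$ nodes. Such a set is an unordered choice of $n-2r$ points of $\R$ and $r$ points of the upper half-plane $\C_+$, and $dx$ denotes the corresponding Lebesgue measure. We set $\Delta(x):=\prod_{i<j}|x_i-x_j|$ and
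$$\theta:=2-\beta,\qquad a_\beta:=-2\cos(\pi\beta)\,\Gamma(\theta),\qquad b_\beta:=\frac{4\pi\,\Gamma(\theta)}{\Gamma(1-\theta)}.$$
Note that $a_\beta>0$ for $1/2<\beta<3/2$ and $b_\beta>0$ for $1<\beta<2$.

\begin{theorem}\label{thm1}
For each $n\in\N$ and each real $\beta\ge1$, $R_\beta$ is a positive measure on $\mathcal P^+$, so that \eqref{laplace} holds. For $1<\beta<3/2$, this measure is absolutely continuous, and its density in the interior of $\mathcal P^+$ is
\begin{equation}\label{density}
p_\beta(q)=\frac{q_{2n}^{\beta-1}}{(2\pi)^{2n}\,\Gamma(\beta)}\sum_{0\le r\le n/2}a_\beta^{\,n-2r}\,b_\beta^{\,r}\int_{\mathcal X_r}\Delta(x)^{2\theta}\prod_{i=1}^n|q(x_i)|^{-\theta}\,dx.
\end{equation}
\end{theorem}

\noindent{\it Proof.} We will use three classical Fourier transforms of homogeneous functions, all understood as tempered distributions. For $0<\re\beta<1$,
$$\frac1{2\pi}\int_\R e^{ihu}\,|h|^{-\beta}e^{-\frac{i\pi\beta}2\sgn h}\,dh=\frac{u_+^{\beta-1}}{\Gamma(\beta)}=:U_\beta(u),$$
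and the right hand side defines $U_\beta$ for all $\re\beta>0$. For $\re\beta<2$, we set
\begin{align*}
T_\beta(u)&:=\int_\R e^{iwu}\,|w|^{1-\beta}e^{-\frac{i\pi\beta}2\sgn w}\,dw,&&u\in\R,\\
S_\beta(u)&:=4\int_\C e^{2i\re(wu)}\,|w|^{2-2\beta}\,d^2w,&&u\in\C.
\end{align*}
These distributions depend holomorphically on $\beta$. Away from the origin,
\begin{equation}\label{TS}
T_\beta(u)=\begin{cases}a_\beta\,u^{-\theta},&u>0,\\-2\Gamma(\theta)\,|u|^{-\theta},&u<0,\end{cases}\qquad\quad S_\beta(u)=b_\beta\,|u|^{-2\theta}.
\end{equation}
(For $T_\beta$, use $\int_0^\infty w^{\theta-1}e^{iwu}\,dw=\Gamma(\theta)e^{\frac{i\pi\theta}2\sgn u}|u|^{-\theta}$.) For $1<\re\beta<2$, the functions in \eqref{TS} are locally integrable and represent $T_\beta$ and $S_\beta$ everywhere.

For $x\in\mathcal X_r$, consider the surjective linear map $\mathcal P\to\R\times\R^{n-2r}\times\C^r$ which assigns to $q$ the coefficient $q_{2n}$, the values of $q$ at the real nodes, and its values at the nodes in $\C_+$. Let $\psi_x$ be the density of the image of $\psi(q)\,dq$ under this map. It is smooth and has compact support. For $0<\re\beta<2$, we set
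$$J_\beta(x):=\big(U_\beta\otimes T_\beta^{\otimes(n-2r)}\otimes S_\beta^{\otimes r}\big)(\psi_x).$$

\begin{lemma}\label{small}
For $0<\re\beta<1$ and $\psi\in C_0^\infty(\mathcal P)$,
\begin{equation}\label{nodes}
R_\beta(\psi)=\frac1{(2\pi)^{2n}}\sum_r\int_{\mathcal X_r}\Delta(x)^{2\theta}J_\beta(x)\,dx.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $b:=\re\beta$. In the coordinates $t=\sum_{i=0}^{2n}z_i\delta_{y_i}$, the non-zero polynomial $D(t)$ is affine in each $z_i$, because the matrices $H(\delta_{y_i})$ have rank one. For $c\ne0$, we have $\int_\R|cz+c'|^{-b}(1+z^2)^{-1}\,dz\le C|c|^{-b}$, uniformly in $c'$. By induction on the number of variables, $|D(t)|^{-b}$ is integrable against any rapidly decreasing function.

In \eqref{riesz}, replace $s$ with $\varepsilon s$ and let $\varepsilon\downarrow0$. By \eqref{branch}, $|D(\varepsilon s+it)|\ge|D(t)|$, so dominated convergence gives
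\begin{equation}\label{boundary}
R_\beta(\psi)=\frac1{(2\pi)^{2n+1}}\int|D(t)|^{-\beta}\,e^{-\frac{i\pi\beta}2\sgn H(t)}\,\widetilde\psi(it)\,dt.
\end{equation}
Here $\sgn H$ is the number of positive eigenvalues of $H$ minus the number of negative ones. The integral converges absolutely.

We now apply the Gauss quadrature to the indefinite functional $t$. For almost all $t$, the matrix $[t_{i+j}]_{i,j=0}^{n-1}$ is invertible. Then there is a unique monic real polynomial $P$ of degree $n$ with $\langle t,x^jP\rangle=0$ for $j<n$. Its discriminant is a non-zero rational function of $t$, so for almost all $t$ its zeros $x_1,\dots,x_n$ are simple. Division by $P$ and Lagrange interpolation give
\begin{equation}\label{gauss}
\langle t,q\rangle=h\,q_{2n}+\sum_{i=1}^nw_i\,q(x_i),\qquad q\in\mathcal P,
\end{equation}
with uniquely determined $h\in\R$ and weights $w_i$. The weights are real at real nodes and conjugate at conjugate nodes. They are non-zero, since $\det[t_{i+j}]_{i,j=0}^{n-1}=\prod_iw_i\prod_{i<j}(x_i-x_j)^2$. Conversely, each such triple $(x,w,h)$ arises from the $t$ defined by \eqref{gauss}.

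The complex Jacobian of the map $(w_i,x_i)_i\mapsto\big(\sum_iw_ix_i^j\big)_{j<2n}$ is a confluent Vandermonde determinant, equal to $\pm\prod_iw_i\prod_{i<j}(x_i-x_j)^4$. Passing from a pair of conjugate variables to the real and imaginary parts contributes a factor 2. Hence, over $\mathcal X_r$,
$$dt=4^r\,\Delta(x)^4\prod_{i=1}^n|w_i|\;dh\,dw\,dx.$$
Next, for $f$ of degree at most $n$, \eqref{gauss} gives $\langle t,f^2\rangle=hf_n^2+\sum_iw_if(x_i)^2$. A conjugate pair of nodes contributes one positive and one negative square to this form. Therefore,
$$|D(t)|=|h|\,\Delta(x)^2\prod_{i=1}^n|w_i|,\qquad\sgn H(t)=\sgn h+\sum_{i:\,x_i\in\R}\sgn w_i.$$
Finally, by \eqref{gauss}, $\widetilde\psi(it)$ is the Fourier transform of $\psi_x$ at $(h,w)$. We substitute all this into \eqref{boundary} and integrate first in $(h,w)$. The result is \eqref{nodes}.\quad$\square$

\begin{lemma}\label{cont}
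If $q_{2n}>0$ on the support of $\psi$, then \eqref{nodes} holds in the strip $1-\frac1n<\re\beta<\frac32$.
\end{lemma}

\noindent{\it Proof.} The strip meets the strip of Lemma \ref{small}, and the integrand in \eqref{nodes} is holomorphic in $\beta$. So it suffices to find an integrable majorant, locally uniformly in $\beta$. Let $b:=\re\beta$ and $\tau:=2-b>1/2$. The constants $C$ below do not depend on $x$ and are locally uniform in $\beta$.

Choose $L\ge1$ so that all zeros of all $q\in\operatorname{supp}\psi$ lie in the disc $|z|<L/2$. For these $q$ and $|z|>L$, we have $|q(z)|\ge|z|^{2n}/C$, and $q(z)>0$ if $z$ is real. Call a node far if $|x_i|>L$, and near otherwise. Let $x'$ be the set of near nodes and let $k:=|x'|$. Clearly,
\begin{equation}\label{vand}
\Delta(x')\le C,\qquad\Delta(x)\le C\,\Delta(x')\prod_{\text{far}}|x_i|^{n-1}.
\end{equation}

On the support of $\psi$, the factor $U_\beta(q_{2n})$ and the factors $T_\beta(q(x_i))$, $S_\beta(q(x_i))$ of the far nodes are smooth functions of $q$, given by \eqref{TS}. Let $\varphi$ be the product of $\psi$ with these factors. Since $x_i^j/q(x_i)$ is bounded for $j\le2n$ and far $x_i$, the derivatives of $\varphi$ of order at most $n+2$ are bounded by $C\Pi$, where
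$$\Pi:=\prod_{\text{far}}|x_i|^{-2n\tau}.$$
For the near nodes, we go back to the definitions of $T_\beta$ and $S_\beta$. Their weights form a point $w\in\R^k$, and
$$|J_\beta(x)|\le C\int_{\R^k}\prod_{\text{near}}|w_i|^{1-b}\,\bigg|\int\varphi(q)\exp\Big(i\sum_{\text{near}}w_iq(x_i)\Big)\,dq\bigg|\,dw.$$
Define a linear map $V$ in $\R^k$ by $Vw:=\big(\sum_{\text{near}}w_ix_i^j\big)_{j=0}^{k-1}$. Then $\|V\|\le C$ and $|\det V|\ge\Delta(x')$, whence $\|V^{-1}\|\le C/\Delta(x')$. Integrating by parts in $q_0,\dots,q_{k-1}$, we bound the inner integral by $C\Pi\,(1+|Vw|)^{-n-2}$.

Set $\kappa:=1$ if $b<1$, and $\kappa:=0$ if $b\ge1$. Since $n(1-b)<1$ and $b<3/2$, the integral of $\prod_{\text{near}}|w_i|^{1-b}$ over the unit ball with center $w$ is at most $C(1+|w|)^\kappa$. On such a ball, $1+|Vw|$ varies only by a bounded factor. Hence,
$$|J_\beta(x)|\le C\Pi\int_{\R^k}\frac{(1+|w|)^\kappa}{(1+|Vw|)^{n+2}}\,dw\le C\Pi\,\Delta(x')^{-1-\kappa}.$$
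In both cases $1+\kappa\le2\tau$. So, by \eqref{vand},
\begin{equation}\label{major}
\Delta(x)^{2\tau}\,\Pi\,\Delta(x')^{-1-\kappa}\le C\prod_{i=1}^n(1+|x_i|)^{-2\tau}.
\end{equation}
A real node enters the right hand side with the exponent $-2\tau<-1$, and a conjugate pair with the exponent $-4\tau<-2$. Thus this function is integrable over $\mathcal X_r$.\quad$\square$\vspace{2mm}

We return to the theorem. Let $1<\beta<3/2$, and keep $\psi$ and the notation of Lemma \ref{cont}. Now $T_\beta$ and $S_\beta$ are the functions \eqref{TS}, so $J_\beta(x)$ is an ordinary integral over $q$. Taking the values of $q$ at the near nodes as new variables in place of $q_0,\dots,q_{k-1}$, and using $\theta<1$, we get
$$\int|\psi(q)|\prod_{i=1}^n|q(x_i)|^{-\theta}\,dq\le C\Pi\,\Delta(x')^{-1}.$$
By \eqref{major}, we may interchange the integrations over $x$ and $q$ in \eqref{nodes}. Hence, on the half-space $\{q_{2n}>0\}$, $R_\beta$ is a locally integrable function. This function vanishes a.e.\ outside $\mathcal P^+$, because $R_\beta$ is supported in $\mathcal P^+$, and the boundary of this convex cone is a null set. In the interior of $\mathcal P^+$, $q$ is positive at all real nodes, so the function is given there by \eqref{density}, which is positive. On $\{q_{2n}<0\}$, $R_\beta$ vanishes.

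It remains to deal with the hyperplane $q_{2n}=0$. Suppose that $g$ is a linear automorphism of $\mathcal P$ such that $g^*\mathcal C=\mathcal C$ and $D\circ g^*=cD$ with $c>0$. By \eqref{riesz}, the image of $R_\beta$ under $g$ is $c^{-\beta}R_\beta$. This applies to $(gq)(x):=x^{2n}q(a-1/x)$, $a\in\R$, since $g(f^2)$ is the square of $x^nf(a-1/x)$. The leading coefficient of $gq$ is $q(a)$. Therefore, $R_\beta$ is a non-negative, locally integrable function on each of the sets $\{q(a)\ne0\}$, and these sets cover $\mathcal P\setminus\{0\}$. We can also take for $g$ a dilation. If $\chi\in C_0^\infty(\mathcal P)$, $0\le\chi\le1$, and $\chi=1$ near $0$, this gives
$$R_\beta\big(\psi\,\chi(\cdot/\varepsilon)\big)=\varepsilon^{(n+1)\beta}R_\beta\big(\psi(\varepsilon\,\cdot)\,\chi\big)\to0\quad\text{as }\varepsilon\to0$$
for every $\psi\in C_0^\infty(\mathcal P)$. So $R_\beta$ is a positive measure without an atom at $0$, and the second statement of the theorem is proved.

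By continuity in $\beta$, $R_\beta$ is positive for $1\le\beta\le3/2$. Furthermore,
$$D(s)^{-1/2}=\pi^{-(n+1)/2}\int_{\R^{n+1}}e^{-\langle s,f^2\rangle}\,df,$$
and products of completely monotone functions are completely monotone. By Lemma \ref{equiv}, positivity of $R_\beta$ implies positivity of $R_{\beta+1/2}$. This covers all $\beta\ge1$.\quad$\square$

\begin{remark}{\rm
For $n=1$, formula \eqref{density} reduces to the Wishart density
$$\frac{(q_0q_2-q_1^2/4)^{\beta-3/2}}{2\sqrt\pi\,\Gamma(\beta)\Gamma(\beta-1/2)}.$$
As functions of the zeros of $q$, the integrals in \eqref{density} are Coulomb gas integrals of the type introduced by Dotsenko and Fateev \cite{DF} in conformal field theory; see \cite{Schulze} for the half-plane. We use no results from that theory.
}\end{remark}

\section{Boson-like point processes with integrable kernels}\label{exist}

For $z\in[0,\infty)^N$, we denote by $Z$ the diagonal matrix with entries $z_1,\dots,z_N$. The operator $T$ in the next proof is the classical one from Loewner's interpolation theory, see e.g.\ \cite{Donoghue}.

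\begin{lemma}\label{loewner}
Let $x_1,\dots,x_N\in\R$ be distinct, let $A,B\in\R^N$, and let $G=[G_{ij}]$ be a real positive semidefinite matrix such that $(x_i-x_j)G_{ij}=A_iB_j-B_iA_j$ for all $i,j$. Then, for each $\beta\ge1$, the function $z\mapsto\det(1+ZG)^{-\beta}$ is completely monotone on $(0,\infty)^N$.
\end{lemma}

\noindent{\it Proof.} The case $N=1$ is clear, so let $N\ge2$. The matrix $G$ is a polynomial function of $A$, $B$ and its own diagonal, and these parameters are free. Since the statement passes to limits, we may increase the diagonal and assume that $G$ is positive definite. We may also assume that $B_i\ne0$ and $(G^{-1}A)_i\ne0$ for all $i$. Indeed, these rational functions of the parameters do not vanish identically, as one sees by taking the diagonal large.

Let $v_1,\dots,v_N$ be a basis of $\R^N$ with $(v_i,v_j)=G_{ij}$, and set $v:=\sum_j(G^{-1}A)_jv_j$, so that $(v,v_j)=A_j$. Define a linear operator $T$ by $Tv_i:=x_iv_i+B_iv$. It is symmetric, because
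$$(Tv_i,v_j)-(v_i,Tv_j)=(x_i-x_j)G_{ij}+B_iA_j-A_iB_j=0.$$
No $x_i$ is an eigenvalue of $T$. Indeed, $Tu=x_iu$ implies $(x_i-x_j)(u,v_j)=B_j(u,v)$ for all $j$. Taking $j=i$ gives $(u,v)=0$, and then $(u,v_j)=0$ for $j\ne i$. Hence $0=(u,v)=(G^{-1}A)_i(u,v_i)$, and so $u=0$.

Thus, $v_i=B_i(T-x_i)^{-1}v$. Choose orthonormal coordinates in which $T$ is diagonal, with eigenvalues $t_1,\dots,t_N$, and let $c_1,\dots,c_N$ be the coordinates of $v$. Then $v_i$ has the coordinates $B_ic_k/(t_k-x_i)$. Since the $v_i$ span $\R^N$, the $t_k$ are distinct and the $c_k$ are non-zero. Let $P(x):=\prod_k(x-t_k)$. The formula
$$f_u(x):=P(x)\sum_{k=1}^N\frac{c_ku_k}{t_k-x},\qquad u\in\R^N,$$
identifies $\R^N$ with the space of polynomials of degree at most $N-1$. We have $u_k=-f_u(t_k)/(c_kP'(t_k))$ and $(u,v_i)=B_if_u(x_i)/P(x_i)$. Therefore,
$$|u|^2+\sum_iz_i(u,v_i)^2=\langle s(z),f_u^2\rangle,$$
where
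$$s(z):=\sum_k\frac{\delta_{t_k}}{c_k^2P'(t_k)^2}+\sum_iz_i\,\frac{B_i^2}{P(x_i)^2}\,\delta_{x_i}.$$
The determinant of this quadratic form in $u$ is $\det(1+ZG)$. Consequently,
$$\det(1+ZG)=\frac{D_{N-1}(s(z))}{D_{N-1}(s(0))}.$$
Since $s(0)\in\mathcal C$ and $q(x_i)\ge0$ for $q\in\mathcal P^+$, the statement follows from Theorem \ref{thm1}.\quad$\square$

\begin{theorem}\label{thm2}
Let $X\subset\R$ be an interval with a non-atomic Radon measure $\sigma$, and let $K$ be a real, continuous, positive semidefinite kernel on $X$ which satisfies \eqref{integrable}. Let $0<\alpha\le1$. Then there is a measurable, non-negative random field $(\Lambda(x))_{x\in X}$ such that, for distinct $x_1,\dots,x_N\in X$ and $z\in[0,\infty)^N$,
\begin{equation}\label{field}
\mathbb E\exp\Big(-\sum_{i=1}^Nz_i\Lambda(x_i)\Big)=\det\big(1+\alpha Z\,[K(x_i,x_j)]_{i,j=1}^N\big)^{-1/\alpha}.
\end{equation}
The Cox process directed by $\Lambda(x)\,\sigma(dx)$ is the unique point process with correlation measure \eqref{corr}.
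\end{theorem}

\noindent{\it Proof.} By Lemma \ref{loewner} with $\beta=1/\alpha$, the right hand side of \eqref{field} is the Laplace transform of a probability measure on $[0,\infty)^N$. Setting $z_i=0$ removes the point $x_i$. So these measures are consistent, and Kolmogorov's theorem gives a field $\Lambda$. The generalized MacMahon theorem \cite{VJ} states that, for a matrix $G$ and small $z$,
$$\det(1-\alpha ZG)^{-1/\alpha}=\sum_{n=0}^\infty\frac1{n!}\sum_{i_1,\dots,i_n}\adet[G_{i_ki_l}]_{k,l=1}^n\,z_{i_1}\dotsm z_{i_n}.$$
Hence, for all $x_1,\dots,x_n\in X$, not necessarily distinct,
\begin{equation}\label{moments}
\mathbb E\,\Lambda(x_1)\dotsm\Lambda(x_n)=\adet[K(x_i,x_j)]_{i,j=1}^n.
\end{equation}
In particular, $\Lambda$ is continuous in mean square, so it has a measurable version. Since $\mathbb E\Lambda(x)=K(x,x)$, the measure $\Lambda(x)\,\sigma(dx)$ is a.s.\ Radon and non-atomic. The correlation functions of a Cox process are the moments \eqref{moments} of its intensity, which gives \eqref{corr}. Finally, $\adet[K(x_i,x_j)]\le n!\prod_iK(x_i,x_i)$. Thus $\rho^{(n)}(O^n)\le C_O^n$ for every compact $O\subset X$, and uniqueness follows from Lenard's theorem \cite{Lenard}.\quad$\square$\vspace{2mm}

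The sine, Airy and Bessel kernels, and the Christoffel--Darboux kernels of orthogonal polynomials on the line, all satisfy the assumptions of Theorem \ref{thm2}. So do their positive multiples. Applying the argument which led to \eqref{moments} to a single matrix, we also get

\begin{corollary}
If $G$ is as in Lemma {\rm\ref{loewner}}, then $\adet G\ge0$ for all $\alpha\in[0,1]$. In particular, this holds for every positive semidefinite Loewner matrix, of any size.
\end{corollary}

\section{Forbidden values of the index}\label{forbid}

Let $X=\R^d$ with Lebesgue measure. Let $\Omega\subset\R^d$ be a bounded Borel set of positive measure such that $\Omega=-\Omega$, and let
$$K_\Omega(x,y):=\frac1{(2\pi)^d}\int_\Omega e^{i(x-y)\cdot\xi}\,d\xi.$$
This real kernel defines an orthogonal projection $K$ in $L^2(\R^d)$. For an interval $\Omega$ it is the sine kernel, and for a ball it is the kernel of the ground state of the free Fermi gas. In this section, $\alpha>0$ and $\beta:=1/\alpha$.

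We will use Gindikin's theorem in the following form, see \cite[Theorem~1.3]{SS}. The idea of applying it to $\alpha$-determinants is due to Br\"and\'en \cite{Branden}.

\begin{description}
\item[(G)] If real positive semidefinite matrices $G_1,\dots,G_N$ span the space of symmetric $k\times k$ matrices, and $\det(\sum_iz_iG_i)^{-\beta}$ is completely monotone on $(0,\infty)^N$, then $2\beta\in\N$ or $\beta\ge(k-1)/2$.
\end{description}

We first show that, for a projection, the existence of the point process forces the existence of the field \eqref{field}.

\begin{lemma}\label{cox}
Assume that the $\alpha$-determinantal process with kernel $K_\Omega$ exists. Then $\det\big(1+Z[K_\Omega(x_i,x_j)]\big)^{-\beta}$ is completely monotone on $(0,\infty)^N$ for any distinct $x_1,\dots,x_N\in\R^d$.
\end{lemma}

\noindent{\it Proof.} By \eqref{corr} and continuity, all $\alpha$-determinants of $K_\Omega$ are non-negative. For a measurable function $g$ with bounded support and $0\le g\le c<1$, we have the expansion \cite[Theorem~2.4]{ST}
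$$\det(1-KgK)^{-\beta}=\sum_{n=0}^\infty\frac{\beta^n}{n!}\int\adet[K_\Omega(y_i,y_j)]_{i,j=1}^n\prod_{i=1}^ng(y_i)\,dy_i.$$
Let $O_i$ be disjoint balls with centers $x_i$, contained in a ball $O$, and let $K_i:=K\chi_{O_i}K$. Take $g=c\,(\chi_O-\sum_it_i\chi_{O_i})$ with $t\in(0,1)^N$. The right hand side becomes a power series in the variables $1-t_i$ with non-negative coefficients, so it is completely monotone in $t$. Dividing by its value at $t=0$, we see that
$$\det\Big(1+c\,(1-cK\chi_OK)^{-1}\sum_it_iK_i\Big)^{-\beta}$$
is completely monotone on $(0,1)^N$. As $O\uparrow\R^d$, the inverse converges strongly to $(1-cK)^{-1}$. The $K_i$ are of trace class, and $(1-cK)^{-1}K=K/(1-c)$. Hence $\det(1+\sum_iz_iK_i)^{-\beta}$ is completely monotone on $(0,\frac c{1-c})^N$, and so on $(0,\infty)^N$. Now shrink the balls $O_i$. The operator $K_i/|O_i|$ converges in trace norm to the rank-one operator with kernel $K_\Omega(\cdot,x_i)K_\Omega(x_i,\cdot)$, and the statement follows.\quad$\square$\vspace{2mm}

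Next, we let the points merge. Let $1\le d'\le d$, and regard $\R^{d'}$ as a coordinate subspace of $\R^d$. For $m\in\N$ and $y\in\R^{d'}$, let $e(y):=(y^a)_{|a|\le m}\in\R^M$ be the column of all monomials in $d'$ variables of degree at most $m$.

\begin{lemma}\label{jets}
Under the assumption of Lemma {\rm\ref{cox}}, let $y_1,\dots,y_N\in\R^{d'}$ be distinct points such that the $e(y_i)$ span $\R^M$. Then $\det\big(\sum_iz_i\,e(y_i)e(y_i)^*\big)^{-\beta}$ is completely monotone on $(0,\infty)^N$.
\end{lemma}

\noindent{\it Proof.} In $\mathcal H:=L^2(\Omega,(2\pi)^{-d}d\xi)$, the vectors $\phi(x):=e^{ix\cdot\xi}$ have the scalar products $K_\Omega(x,y)$. By Taylor's formula,
$$\phi(\varepsilon y)=JE_\varepsilon\,e(y)+O(\varepsilon^{m+1}).$$
Here $E_\varepsilon$ is diagonal with entries $\varepsilon^{|a|}$, and $J:\C^M\to\mathcal H$ sends the $a$-th basis vector to $(i\xi)^a/a!$. The map $J$ is injective, since $\Omega$ has positive measure. Let $Q$ be the orthogonal projection onto its range, and set
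$$W_\varepsilon:=\big(\varepsilon^{m+1/2}E_\varepsilon^{-1}J^{-1}Q\big)\oplus(1-Q):\ \mathcal H\to\C^M\oplus(1-Q)\mathcal H.$$
As $\varepsilon\to0$, $W_\varepsilon W_\varepsilon^*-(0\oplus1)\to0$ in trace norm, and
$$\eta_i:=\varepsilon^{-m-1/2}\,W_\varepsilon\phi(\varepsilon y_i)\to e(y_i)\oplus0.$$
Up to a positive factor which does not depend on $z$, the determinant
$$\det\big(1+\varepsilon^{-2m-1}Z[K_\Omega(\varepsilon y_i,\varepsilon y_j)]\big)=\det\Big(1+\varepsilon^{-2m-1}\sum_iz_i\,\phi(\varepsilon y_i)\phi(\varepsilon y_i)^*\Big)$$
equals $\det\big(W_\varepsilon W_\varepsilon^*+\sum_iz_i\eta_i\eta_i^*\big)$. The latter converges to $\det\big(\sum_iz_i\,e(y_i)e(y_i)^*\big)$, so the statement follows from Lemma \ref{cox}.\quad$\square$\vspace{2mm}

For $d'=1$, the determinant in Lemma \ref{jets} is $D_m(\sum_iz_i\delta_{y_i})$. For $d'=2$, it contains the determinant of a general symmetric matrix.

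\begin{lemma}\label{plane}
If $d\ge2$ and the $\alpha$-determinantal process with kernel $K_\Omega$ exists, then $2\beta\in\N$.
\end{lemma}

\noindent{\it Proof.} Fix an integer $k>2\beta+1$, and take $d'=2$ and $m=k-1$, so that $M=k(k+1)/2$. Choose affine functions $\ell_1,\dots,\ell_k$ on $\R^2$ whose zero lines meet pairwise in $k(k-1)/2$ distinct points $p_{ij}$. The polynomial $\prod_{l\ne i,j}\ell_l$ vanishes at all these points except $p_{ij}$. So the evaluations at the $p_{ij}$ are linearly independent, and the space $\mathcal V$ of polynomials of degree at most $m$ which vanish at all $p_{ij}$ has dimension $k$. It contains $f_i:=\prod_{l\ne i}\ell_l$, $i=1,\dots,k$.

The products $f_if_j$, $i\le j$, are linearly independent. Indeed, let $\sum_{i\le j}c_{ij}f_if_j=0$. Restricting to the line $\ell_i=0$ gives $c_{ii}=0$. Dividing the remaining sum by $\ell_1\dotsm\ell_k$ and evaluating at $p_{ij}$ gives $c_{ij}=0$. In particular, the $f_i$ form a basis of $\mathcal V$. Moreover, there are points $y_1,\dots,y_M$ such that the matrices $G_l:=[f_i(y_l)f_j(y_l)]_{i,j=1}^k$ span the symmetric matrices.

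Apply Lemma \ref{jets} to the points $y_l$, with variables $z_l$, together with the points $p_{ij}$, whose variables we all set equal to $\lambda$. As $\lambda\to\infty$, the determinant divided by $\lambda^{k(k-1)/2}$ converges to a positive multiple of the determinant of the form $\sum_lz_lf(y_l)^2$ on $\mathcal V$, that is, of $\det(\sum_lz_lG_l)$. Since $\beta<(k-1)/2$, (G) gives $2\beta\in\N$.\quad$\square$\vspace{2mm}

For $d=1$, we continue formula \eqref{density} to $\beta<1$.

\begin{lemma}\label{gap}
For $n=3$ and $1/2<\beta<2/3$, the distribution $R_\beta$ is not positive.
\end{lemma}

\noindent{\it Proof.} Let $\mathcal O$ be the open set of all $q\in\mathcal P^+$ which have six simple non-real zeros. For $q\in\mathcal O$ and $1<\beta<3/2$, formula \eqref{density} reads
\begin{equation}\label{three}
p_\beta(q)=\frac{q_6^{\beta-1}\,a_\beta}{(2\pi)^6\,\Gamma(\beta)}\,\big(a_\beta^2\,I_0+b_\beta\,I_1\big),
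\end{equation}
where $I_0$ is the integral over $\mathcal X_0$ and
$$I_1=\int_{\C_+}|q(z)|^{-2\theta}F(z)\,d^2z,\qquad F(z):=(2\operatorname{Im}z)^{2\theta}\int_\R|x-z|^{4\theta}q(x)^{-\theta}\,dx.$$
Both $I_0$ and $F$ are holomorphic in $\theta$ for $\re\theta>1/2$, and $F$ is smooth on $\C_+$. The part of $I_1$ outside small discs around the zeros of $q$ is holomorphic there as well. In a disc of radius $\delta$ around a zero $z_j$, the integrand is $|z-z_j|^{-2\theta}g(z)$ with a smooth $g$, and its integral equals
\begin{equation}\label{fp}
\int_{|z-z_j|<\delta}|z-z_j|^{-2\theta}\big(g(z)-g(z_j)\big)\,d^2z+\frac{\pi\delta^{2-2\theta}}{1-\theta}\,g(z_j).
\end{equation}
This expression extends to $\re\theta<3/2$, with a simple pole at $\theta=1$ which is cancelled by the zero of $b_\beta$. Hence \eqref{three} extends holomorphically to $1/2<\re\beta<3/2$, as a continuous function of $(\beta,q)$. By the identity theorem, the extension represents $R_\beta$ on $\mathcal O$. Below, divergent integrals are understood in the sense of \eqref{fp}. Note that \eqref{fp} is continuous in $g$ with respect to the $C^1$-norm.

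Fix $\beta\in(1/2,2/3)$, so that $4/3<\theta<3/2$, and take
$$q^\varepsilon(z):=\big((z-i)^3-\varepsilon^3\big)\big((z+i)^3-\varepsilon^3\big),$$
which belongs to $\mathcal O$ for small $\varepsilon>0$. As $\varepsilon\to0$, $I_0$ stays bounded, and so does the part of $I_1$ outside the disc $|z-i|<1/2$. Inside this disc, the integrand of $I_1$ is $|(z-i)^3-\varepsilon^3|^{-2\theta}g_\varepsilon(z)$, where $g_\varepsilon$ converges in $C^1$ to a positive function $g_0$. The substitution $z=i+\varepsilon\zeta$ gives
$$\lim_{\varepsilon\to0}\varepsilon^{6\theta-2}I_1=g_0(i)\int_\C|\zeta^3-1|^{-2\theta}\,d^2\zeta.$$
Let $\gamma(x):=\Gamma(x)/\Gamma(1-x)$, and recall the complex beta integral
$$\int_\C|u|^{2\lambda-2}\,|u-1|^{2\mu-2}\,d^2u=\pi\,\gamma(\lambda)\gamma(\mu)\gamma(1-\lambda-\mu),\qquad\lambda,\mu>0,\ \lambda+\mu<1.$$
Setting $u=\zeta^3$, we get, first for $1/3<\theta<1$ and then by continuation,
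$$\int_\C|\zeta^3-1|^{-2\theta}\,d^2\zeta=\frac\pi3\,\gamma(1/3)\,\gamma(1-\theta)\,\gamma(\theta-1/3).$$
Now $b_\beta\,\gamma(1-\theta)=4\pi$ and $a_\beta>0$. Therefore, $\varepsilon^{6\theta-2}p_\beta(q^\varepsilon)$ converges to a positive multiple of
$$\gamma(\theta-1/3)=\frac{\Gamma(5/3-\beta)}{\Gamma(\beta-2/3)}<0.$$
So, for small $\varepsilon$, the density of $R_\beta$ is negative near $q^\varepsilon$.\quad$\square$

\begin{theorem}\label{thm3}
Let $\alpha>0$.

{\rm(i)} If $d\ge2$, the $\alpha$-determinantal process with kernel $K_\Omega$ exists if and only if $\alpha=2/m$ for some $m\in\N$.

{\rm(ii)} If $d=1$, it does not exist for $\alpha\in(3/2,2)\cup(2,\infty)$. For the sine kernel, it exists for all $\alpha\in(0,1]\cup\{2\}$.
\end{theorem}

\noindent{\it Proof.} For $\alpha=2/m$, the mean of the squares of $m$ independent centered Gaussian fields with covariance $K_\Omega$ satisfies \eqref{field}, and it directs the required Cox process \cite{ST}. Together with Lemma \ref{plane}, this gives (i).

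Let $d=1$ and assume that the process exists. Lemma \ref{jets} with $m=1$ and (G) with $k=2$ give $\beta\ge1/2$. Lemma \ref{jets} with $m=3$ and Lemmas \ref{equiv} and \ref{gap} exclude $1/2<\beta<2/3$. The statement about the sine kernel follows from Theorem \ref{thm2}.\quad$\square$

\begin{remark}{\rm
By Theorem \ref{thm3}, the fields \eqref{field} for the sine kernel are not infinitely divisible, although they exist for all $1/\alpha\ge1$. Our arguments also show that the sine kernel is the hardest case among integrable kernels. Indeed, by Lemmas \ref{equiv} and \ref{jets}, if it admits the index $\alpha$, then $R_{1/\alpha}$ is positive for all $n$. The proofs in Section \ref{exist} then give the process with this $\alpha$ for every kernel of Theorem \ref{thm2}. So the remaining case $1<\alpha\le3/2$ is exactly the question for which $\beta\in[2/3,1)$ the distributions $R_\beta$ are positive for all $n$.
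}\end{remark}

\end{document}
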